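\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Very ampleness of general stable bundles]{A numerical characterization of very ampleness for general stable bundles over surfaces}
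\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On any smooth complex projective surface, a general stable bundle of rank $r\ge 2$ with sufficiently ample determinant is shown to be $k$-very ample if and only if it has at least $(k+1)(r+2)$ independent sections. The same criterion is proved on Brill--Noether components of the expected dimension, and explicit conditions are given over ruled surfaces of any genus. The results are then applied to the existence problem for scrolls of prescribed degree over a given surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $\E$ be a vector bundle of rank $r$ over a smooth projective surface $Y$. One calls $\E$ \emph{$k$-very ample} when its sections surject onto $\E\otimes\OO_\xi$ for every subscheme $\xi\subset Y$ of length $k+1$. For $k=0$ this is global generation. For $k=1$ it is very ampleness: the tautological line bundle embeds $\PP(\E)$ as a linear scroll over $Y$.

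Alzati and Besana \cite{ab} gave sufficient numerical conditions for very ampleness in rank two, over rational and elliptic ruled surfaces, and used them to decide whether certain scrolls exist. No condition on Chern classes can be necessary and sufficient for all bundles, but one may ask for such a condition for a \emph{general} stable bundle. In this paper the question is answered on every surface, in every rank $r\ge2$ and for every $k$, once $\det\E$ is sufficiently ample:
\begin{equation}\label{main}
\E \text{ is $k$-very ample}\quad\Longleftrightarrow\quad h^0(\E)\ge (k+1)(r+2).
\end{equation}

For $k=0$ the question was settled over $\PP^2$ by Le Potier in rank two \cite{lp}, and over $\PP^2$ and the Hirzebruch surfaces by Coskun and Huizenga in any rank \cite{ch}. Ampleness over these surfaces is studied in \cite{hk}. For higher $k$, certain rigid and isotropic bundles over K3 surfaces are treated in \cite{mop}, and the lack of a higher rank criterion is pointed out in \cite[Remark 2.3]{op}. The models for \eqref{main} are the theorems of Halphen and of Eisenbud and Harris \cite{eh} on general linear series over curves, and the results of d'Almeida and Hirschowitz \cite{dh} and of Coppens \cite{c1}, \cite{c2} on blow ups at general points.

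Section 3 adapts to sheaves the method of inner projection from general points. It shows that arbitrarily many general elementary modifications preserve $k$-very ampleness, down to the threshold in \eqref{main}, provided that a bounded number of them do, see Theorem \ref{crit}. In Section 4 the equivalence \eqref{main} is proved for the general point of the moduli space, and the dimension of the failure locus is computed below the threshold, see Theorem \ref{general}. Section 5 does the same for special bundles, on a generically smooth component of the expected codimension $h^0h^1$ of the Brill--Noether locus, see Theorem \ref{special}. Section 6 gives explicit conditions over ruled surfaces of any genus. In Section 7 it is shown that, for $H$ ample, very ample bundles of rank $r$ with $c_1=tH$ exist for \emph{every} integer $c_2$ with
\[
Ct^{3/2}\le c_2\le c_1^2-Ct^{3/2},
\]
and that the exponent $3/2$ cannot be lowered. Thus the obvious inequalities $0<c_2<c_1^2$ are asymptotically the only obstruction to the existence of a scroll.

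Outside Section 6 the constants depend on $Y$ and are not computed. In particular nothing is proved here about scrolls of small codimension whose base is allowed to vary, for which see \cite{it}.

\section{Notation and background material}

All varieties are defined over $\CC$. The following notation is used throughout:

\begin{itemize}
\item $Y$: a smooth connected projective surface, with canonical divisor $K$;
\item $H$: a very ample divisor on $Y$ (only ample in Section 7), and $\G(j)=\G\otimes\OO_Y(jH)$;
\item $\PP(\G)$: the scheme of rank one quotients of a coherent sheaf $\G$, with tautological line bundle $T$;
\item $\Delta(\G)=2rc_2-(r-1)c_1^2$: the discriminant of a sheaf of rank $r$;
\item $k\ge0$: a fixed integer, and $\ell=k+1$;
\item $Y^{[\ell]}$: the Hilbert scheme of subschemes of $Y$ of length $\ell$;
\item $\G^{[\ell]}$: the tautological sheaf on $Y^{[\ell]}$, with fibre $H^0(\G\otimes\OO_\xi)$ at $\xi$;
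\item $\equiv$: numerical equivalence.
\end{itemize}

Stability means slope stability with respect to $H$, and regularity means Castelnuovo--Mumford regularity with respect to $H$. A subscript $0$ on $\mathcal{E}nd$ or $\Ext$ denotes the traceless part. A set of negative dimension is empty.

A coherent sheaf $\G$ \emph{separates} a finite subscheme $\xi$ if $H^0(\G)\to H^0(\G\otimes\OO_\xi)$ is surjective. It is \emph{$k$-very ample} if it separates all $\xi\in Y^{[\ell]}$, hence also all shorter subschemes. Put
\[
B(\G)=\PP\bigl(\operatorname{coker}(H^0(\G)\otimes\OO\to\G^{[\ell]})\bigr)\subseteq\PP(\G^{[\ell]}).
\]
Its points are the pairs $(\xi,[\varphi])$, where $\varphi$ is a nonzero linear form on $H^0(\G\otimes\OO_\xi)$ that kills all global sections. Thus $\G$ is $k$-very ample if and only if $B(\G)=\emptyset$.

For a vector bundle $\E$, $1$-very ampleness is the same as very ampleness of $T$. Indeed $T$ is relatively very ample, which gives one implication. For the other, a nonzero form on $\E\otimes\OO_\xi$, with $\xi$ of length two, factors through the restriction of $T$ to a subscheme of $\PP(\E)$ of length at most two.

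\begin{lemma}\label{basic}
\begin{itemize}
\item[a)] A quotient of a $k$-very ample sheaf is $k$-very ample. If $0\to\G'\to\G\to\G''\to0$ is exact, $H^1(\G')=0$, and $\G'$, $\G''$ are $k$-very ample, then so is $\G$.
\item[b)] A $(-k)$-regular sheaf is $k$-very ample and has no higher cohomology.
\item[c)] Given a bounded family of sheaves, there is an integer $m$ such that $\G\otimes P$ is $m$-regular for every $\G$ in the family and every nef line bundle $P$.
\item[d)] In a flat family of sheaves with constant $h^0$ over a reduced base, $\dim B$ is upper semicontinuous.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) follows from the right exactness of $\otimes\,\OO_\xi$. A $(-k)$-regular sheaf is a quotient of a sum of copies of $\OO_Y(k)$, which gives b). In c) there are presentations $\OO(-m_2)^{n_2}\to\OO(-m_1)^{n_1}\to\G\to0$ with $m_1,m_2$ independent of $\G$. By Kodaira vanishing $P(j)$ has no higher cohomology once $jH-K$ is ample, and c) follows because $\dim Y=2$. In d) both $H^0$ and the tautological sheaf commute with base change, so the schemes $B$ are the fibres of a projective morphism.
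\end{proof}

\begin{definition}
A coherent sheaf of rank $r\ge1$ is \emph{admissible} if its stalk at each point $y$ is isomorphic to $\OO_y^r$ or to $\mm_y\oplus\OO_y^{r-1}$.
\end{definition}

\begin{lemma}\label{dim}
If $\G$ is admissible of rank $r$, then $\dim\PP(\G^{[\ell]})=\ell(r+2)-1$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_n$ be the points where $\G$ is not free, and let $\mu_i$ be the minimal number of generators of $\I_\xi$ at $y_i$. If $y_i\in\xi$, the exact sequence of stalks
\[
0\to\I_\xi/\mm_{y_i}\I_\xi\to\mm_{y_i}\otimes\OO_\xi\to\OO_\xi\to\CC\to0
\]
shows that the length of $\mm_{y_i}\otimes\OO_\xi$ exceeds that of $\OO_\xi$ by $\mu_i-1$. Hence $\G\otimes\OO_\xi$ has length $r\ell+\nu$, where $\nu=\sum(\mu_i-1)$.

By \cite[Section 3]{es}, the pairs $(\xi,y)\in Y^{[j]}\times Y$ such that $\I_\xi$ needs exactly $\mu$ generators at $y$ form a set of dimension at most $2j+4-2\mu$. All points of $Y$ have isomorphic completed local rings. So the subschemes of length $j$ supported at a given point, with $\mu$ generators, depend on at most $2j-2(\mu-1)$ parameters. Splitting $\xi$ according to its support, we see that the locus in $Y^{[\ell]}$ with a given $\nu$ has dimension at most $2\ell-2\nu$. Its preimage in $\PP(\G^{[\ell]})$ has dimension at most $\ell(r+2)-1-\nu$, with equality for $\nu=0$.
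\end{proof}

We refer to \cite{hl} for deformation theory. If $\Ext^2(\G,\G)_0=0$, the versal deformation of $\G$ with fixed determinant has a smooth base, with tangent space $\Ext^1(\G,\G)_0$.

\begin{lemma}\label{smooth}
Let $\G$ be admissible of rank $r\ge2$, with $H^2(\mathcal{E}nd_0(\G^{\vee\vee}))=0$. Then:
\begin{itemize}
\item[a)] $\Ext^2(\G,\G)_0=0$, and the map $\mathrm{loc}:\Ext^1(\G,\G)_0\to H^0(\mathcal{E}xt^1(\G,\G))$ is surjective;
\item[b)] there is $\theta\in H^0(\mathcal{E}xt^1(\G,\G))$ such that, in any deformation of $\G$ over a disc whose first order class maps to $\theta$, the fibres near the central one are locally free.
\end{itemize}
\end{lemma}

\begin{proof}
The sheaf $\mathcal{E}nd_0(\G)$ has finite colength in $\mathcal{E}nd_0(\G^{\vee\vee})$, so its $H^2$ vanishes. Moreover $\mathcal{E}xt^1(\G,\G)$ has finite support and $\mathcal{E}xt^2(\G,\G)=0$. The local to global spectral sequence gives a).

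Near a point where it is not free, $\G$ is the cokernel of $v=(x_1,x_2,0,\dots,0):\OO\to\OO^{r+1}$, with $x_1,x_2$ local coordinates, and the stalk of $\mathcal{E}xt^1(\G,\G)$ is $\CC^{r+1}$. A deformation with parameter $z$ is locally the cokernel of $v+zv'+\cdots$, and its local class is $v'(0)$. Let $\theta$ be the third basis vector at each such point. The first three entries of $v+zv'+\cdots$ are then local coordinates in the variables $x_1,x_2,z$. Near the origin they therefore have no common zero with $z\ne0$.
\end{proof}

\section{Projecting from general points}

In this section $\F$ is an admissible sheaf of rank $r\ge1$, $U\subseteq Y$ is the open set where it is free, and $X=\PP(\F_{|U})$. Let $p=(p_1,\dots,p_N)$ be points of $X$ lying over distinct points $y_1,\dots,y_N$. The \emph{modification} of $\F$ at $p$ is
\[
\F_p=\ker\Bigl(\F\to\bigoplus_{i=1}^N\CC_{y_i}\Bigr),
\]
where the $i$-th map is the quotient $p_i$. It is admissible, it has the same determinant as $\F$, and $c_2(\F_p)=c_2(\F)+N$. Its sections are those sections of $\F$ that vanish at all the $p_i$ when viewed as sections of $T$. For general $p$ one has $h^0(\F_p)=\max\{h^0(\F)-N,0\}$. For $J\subseteq\{1,\dots,N\}$ we write $p_J=(p_i)_{i\in J}$.

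\begin{lemma}\label{few}
If $\F$ is $(2\ell+N-1)$-very ample, then every modification of $\F$ at $N$ points is $k$-very ample.
\end{lemma}

\begin{proof}
Let $\xi\in Y^{[\ell]}$ and $\I=\I_\xi\,\mm_{y_1}\cdots\mm_{y_N}$. An ideal of colength $j$ in $\OO_{Y,y}$ needs at most $j+1$ generators, so $\I$ has colength at most $2\ell+N$. Every element of $\F_p/\I\F\subseteq\F/\I\F$ therefore lifts to a section of $\F$, and this section lies in $\F_p$. Since $\I\F\subseteq\I_\xi\F_p$, the sheaf $\F_p$ separates $\xi$.
\end{proof}

The next Lemma is an argument of Terracini type. The use of such infinitesimal arguments for general inner projections is classical, compare \cite{c1}.

\begin{lemma}\label{terracini}
Let $V\subseteq H^0(X,T)$ be finite dimensional, and let $S\subseteq\PP(V)$ be a constructible set of dimension at most $\sigma$, where $\sigma\ge0$. Let $j\ge1$ satisfy $j+\sigma<\dim V$. Assume that, for general $p_1,\dots,p_j\in X$, some point of $S$ is a linear combination of the evaluations at the $p_i$ with all coefficients nonzero. Then $j\le\sigma$.
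\end{lemma}

\begin{proof}
Trivialize $T$ locally and let $\mathrm{ev}(p_i)\in V^*$ be the evaluations. They are independent for general $p$. On a suitable nonempty Euclidean open subset of $X^j$ the point of $S$ can be chosen holomorphically, in the form
\[
\lambda(p)=\sum_{i=1}^jc_i(p)\,\mathrm{ev}(p_i),\qquad c_i(p)\ne0.
\]
The map $p\mapsto[\lambda(p)]$ has rank at most $\sigma$. So $\lambda$ and its first derivatives span a space of dimension at most $\sigma+1$. Together with the $\mathrm{ev}(p_i)$ they span a space $\Theta$ of dimension at most $j+\sigma$. The derivative of $\lambda$ along a tangent vector $v_i$ at $p_i$ equals $c_i\,\partial_{v_i}\mathrm{ev}(p_i)$ modulo the evaluations. Hence $\Theta$ contains all the vectors $\partial_{v_i}\mathrm{ev}(p_i)$.

On the other hand, a general point with a general tangent vector imposes two conditions on any subspace of $V$ of dimension at least two, because a nonconstant rational function has nonzero differential. It imposes one condition on a subspace of dimension one. By induction $\dim\Theta\ge\min\{2j,\dim V\}$ for general $p$. As $\dim V>j+\sigma$, we get $2j\le j+\sigma$.
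\end{proof}

\begin{theorem}\label{crit}
Let $\F$ be admissible of rank $r$. Assume:
\begin{itemize}
\item[$(*)$] for $0\le N\le\ell(r+3)-1$, the modification of $\F$ at $N$ general points is $k$-very ample.
\end{itemize}
Then, for every $N\le h^0(\F)$ and general $p\in X^N$,
\begin{equation}\label{bound}
\dim B(\F_p)\le\ell(r+2)-1-h^0(\F_p).
\end{equation}
In particular $\F_p$ is $k$-very ample if $h^0(\F)-N\ge\ell(r+2)$.
\end{theorem}

\begin{proof}
Put $a=h^0(\F)-N$. By Lemma \ref{dim} we may assume $a\ge1$. Let
\[
e=\max\{0,\ell(r+2)-a\},\qquad\sigma=\ell(r+2)-1-e=\min\{a,\ell(r+2)\}-1.
\]
All conditions on $p$ considered below are constructible. So if one of finitely many of them holds for each general $p$, then a fixed one holds for general $p$.

Suppose that $\dim B(\F_p)\ge e$ for general $p$. A subscheme of length $\ell$ contains at most $\ell$ of the $y_i$. Thus there is a set $J$ of at most $\ell$ indices such that, for general $p$, the set
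\[
B^J_p=\{(\xi,[\varphi])\in B(\F_p)\ :\ y_i\notin\xi\text{ for all }i\notin J\}
\]
has dimension at least $e$. Fix a general $p_J$, and from now on let only the remaining points vary. Put
\[
\G=\F_{p_J},\qquad V=H^0(\G),\qquad\Sigma=\PP(\G^{[\ell]}).
\]
By $(*)$ the sheaf $\G$ is $k$-very ample, so restricting $\varphi$ to global sections defines a morphism $\psi:\Sigma\to\PP(V)$. If $(\xi,[\varphi])\in B^J_p$, then $\F_p=\G$ near $\xi$. Hence $B^J_p$ is a locally closed subset of the fixed scheme $\Sigma$. Its image under $\psi$ lies in the span of the evaluations at the $p_i$, $i\notin J$.

Embed $\Sigma$ in a projective space. For general $p$, a general linear section $\Sigma'$ of codimension $e$ meets $B^J_p$. We can therefore fix a general $\Sigma'$ that meets $B^J_p$ for general $p$. By Lemma \ref{dim}, the set $S=\psi(\Sigma')$ has dimension at most $\sigma$. There is then a nonempty set $I$ of indices, disjoint from $J$, with the following property. For general $p$, some $(\xi,[\varphi])\in\Sigma'\cap B^J_p$ is mapped by $\psi$ to a combination of the evaluations at the $p_i$, $i\in I$, with all coefficients nonzero.

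Since $|I|+\sigma\le N-|J|+a-1<\dim V$, Lemma \ref{terracini} gives $|I|\le\sigma$. Hence $|I\cup J|\le\ell(r+3)-1$. But $\F_{p_{I\cup J}}$ coincides with $\G$ near $\xi$, and $\varphi$ kills all its sections. This contradicts $(*)$.
\end{proof}

Combining this with Lemma \ref{few} gives the following.

\begin{corollary}\label{kappa}
Put $\kappa=\ell(r+5)-2$. If $\F$ is admissible of rank $r$ and $\kappa$-very ample, then \eqref{bound} holds for all $N\le h^0(\F)$ and general $p\in X^N$.
\end{corollary}

\section{A numerical criterion for general stable bundles}

Fix $r\ge2$. For a line bundle $A$ and an integer $\chi$, let $M(A,\chi)$ be the moduli space of stable vector bundles of rank $r$, determinant $A$ and Euler characteristic $\chi$. By Riemann--Roch their second Chern class is
\begin{equation}\label{rr}
c_2=\tfrac12A(A-K)+r\chi(\OO_Y)-\chi.
\end{equation}

We use the following theorem of Gieseker and Li \cite{gl} and O'Grady \cite{og}, see also \cite[Chapters 5 and 9]{hl}. \emph{For fixed rank $r\ge2$ and fixed determinant, and for all sufficiently large $c_2$, the moduli space of semistable torsion free sheaves is nonempty and irreducible. The stable vector bundles $F$ with $H^2(\mathcal{E}nd_0F)=0$ form a dense open subset of it.}

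The group $\Pic(Y)/r\Pic(Y)$ is finite. Choose representatives $Q_1,\dots,Q_s$, and stable bundles $F_i$ of rank $r$ with $\det F_i=Q_i$ and $H^2(\mathcal{E}nd_0F_i)=0$. Choose $\Delta_0\ge\max_i\Delta(F_i)$ so large that the theorem applies to every $Q_i$ when $\Delta\ge\Delta_0$. Twisting by a line bundle preserves stability and $\Delta$. So, for every determinant and every $c_2$ with $\Delta\ge\Delta_0$, the stable torsion free sheaves form a nonempty irreducible moduli space in which vector bundles are dense.

Fix an integer $q$ such that all the divisors $qH-Q_i$ are nef. Suppose that $A-tH$ is nef, and write $A=Q_i+rL$. Then $rL-(t-q)H$ is nef, so
\begin{equation}\label{twist}
L=P+\tau H,\qquad P\text{ nef},\qquad\tau=\lfloor(t-q)/r\rfloor.
\end{equation}
The bundle $\F=F_i\otimes P(\tau)$ is stable with determinant $A$. This notation is kept in Section 5.

First we show that the threshold cannot be lowered.

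\begin{lemma}\label{segre}
Let $t$ be sufficiently large in terms of $Y,H,r,k$, and let $A-tH$ be nef. If $\E$ is a $k$-very ample bundle of rank $r$ with determinant $A$ and $|\chi(\E)|\le t$, then $h^0(\E)\ge\ell(r+2)$.
\end{lemma}

\begin{proof}
Suppose $h^0(\E)<\ell(r+2)$. The kernel of $H^0(\E)\otimes\OO\to\E^{[\ell]}$ is then a vector bundle of rank less than $2\ell$. Its total Chern class is the total Segre class of $\E^{[\ell]}$, so $s_{2\ell}(\E^{[\ell]})=0$.

By \cite{egl}, see also \cite[formula (1)]{mop},
\[
\sum_{j\ge0}z^j\int_{Y^{[j]}}s_{2j}(\E^{[j]})=\exp\Bigl(\sum_{j\ge1}\lambda_jz^j\Bigr),
\]
where each $\lambda_j$ is a linear form in $A^2$, $c_2$, $AK$, $K^2$, $\chi(\OO_Y)$ depending only on $r$ and $j$, and $\lambda_1=A^2-c_2$. We have $A^2\ge t\,AH\ge t^2$ and, $A$ being nef, $AK=O(AH)$. By \eqref{rr} it follows that $\lambda_1=(\frac12+O(1/t))A^2$ and $\lambda_j=O(A^2)$ for $j\le\ell$. Thus
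\[
\int_{Y^{[\ell]}}s_{2\ell}(\E^{[\ell]})=\frac{\lambda_1^\ell}{\ell!}+O\bigl((A^2)^{\ell-1}\bigr),
\]
which is positive for large $t$.
\end{proof}

\begin{theorem}\label{general}
Let $r\ge2$ and $k\ge0$. There is an integer $t$, depending only on $Y,H,r,k$, with the following property. Let $A-tH$ be nef, let $\chi$ be any integer, and let $\E$ be a general point of any irreducible component of $M(A,\chi)$. Then:
\begin{itemize}
\item[i)] $h^0(\E)=\max\{\chi,0\}$;
\item[ii)] $\E$ is $k$-very ample if and only if $\chi\ge(k+1)(r+2)$;
\item[iii)] if $(k+1)r\le\chi<(k+1)(r+2)$, the locus of those $\xi\in Y^{[k+1]}$ that $\E$ does not separate is nonempty, of pure dimension $(k+1)(r+2)-1-\chi$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Case 1:} $\Delta<\Delta_0$. With the notation of \eqref{twist}, $\E=G\otimes P(\tau)$, where $G$ is stable with determinant $Q_i$. By Bogomolov's inequality $0\le\Delta(G)<\Delta_0$, so these bundles $G$ form a bounded family. By Lemma \ref{basic} c), $\E$ is $(m-\tau)$-regular for a constant $m$. For large $t$ it is therefore $k$-very ample, and $\chi=h^0(\E)\ge h^0(\OO_Y(\tau-m))\ge\ell(r+2)$. All the assertions follow.

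\textbf{Case 2:} $\Delta\ge\Delta_0$. For large $t$ the bundle $\F=F_i\otimes P(\tau)$ is $\kappa$-very ample and has no higher cohomology, by Lemma \ref{basic}. Since $\Delta\ge\Delta(\F)$, the integer $N=h^0(\F)-\chi$ is nonnegative. Let $\F_p$ be the modification at $N$ general points. It is a stable torsion free sheaf with determinant $A$ and Euler characteristic $\chi$, and $h^0(\F_p)=\max\{\chi,0\}$. If $\chi\ge0$, it has no higher cohomology and satisfies \eqref{bound} by Corollary \ref{kappa}.

The moduli space is irreducible, so semicontinuity gives i). When $\chi\ge0$, Lemma \ref{basic} d) also gives
\begin{equation}\label{boundE}
\dim B(\E)\le\ell(r+2)-1-h^0(\E).
\end{equation}
Hence $\E$ is $k$-very ample if $\chi\ge\ell(r+2)$. It is not $k$-very ample if $\chi\le0$, by i), or if $0<\chi<\ell(r+2)$, by Lemma \ref{segre}. This proves ii).

The locus in iii) is nonempty by ii). It is the image of $B(\E)$, so \eqref{boundE} bounds its dimension from above. It is also the degeneracy locus of a map from a bundle of rank $\chi$ to a bundle of rank $r\ell$. So each of its components has codimension at most $\chi-r\ell+1$ in $Y^{[\ell]}$, and the two bounds agree.
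\end{proof}

The moduli space is nonempty when $\chi=2r+4$ and $t$ is large, because then $\Delta\ge\Delta_0$. Taking $k=1$ and $n=r+1$ we obtain:

\begin{corollary}
Let $n\ge3$. For every sufficiently ample $A$ on $Y$ there is a smooth, linearly normal, $n$-dimensional scroll $\PP(\E)\subset\PP^{2n+1}$ over $Y$, with $\E$ stable, $\det\E=A$ and $h^1(\E)=h^2(\E)=0$.
\end{corollary}

\begin{remark}
Some positivity of $A$ is needed in both directions of ii). A very ample bundle of rank $r$ has degree at least $r$ on every smooth rational curve. On the other hand, the rigid bundles over K3 surfaces considered in \cite{mop} are already $k$-very ample for $\chi\ge(k+1)(r+1)$.
\end{remark}

\section{A criterion for special bundles}

For $a,b\ge1$ let $W^{a,b}\subseteq M(A,a-b)$ be the Brill--Noether locus where $h^0=a$, $h^1=b$ and $h^2=0$. Near each of its points the cohomology of the universal family is computed by a $b\times a$ matrix of functions, and $W^{a,b}$ is the zero scheme of this matrix. Its expected codimension is $ab$. For these loci see \cite{cm}, and for further work on particular surfaces \cite{glw}, \cite{gk}. We make a bundle special by arranging that it has the canonical sheaves of $b$ curves as quotients.

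Let $F$ be one of the bundles $F_i$ and let $\F=F\otimes P(\tau)$, with $P$ nef. Let $\kappa$ be as in Corollary \ref{kappa}. By Lemma \ref{basic} c) we can fix $m\ge1$, independent of $i$ and $P$, such that $F^\vee(m)$ is globally generated and all nef twists of $F$, $\bigwedge^2F$ and $\OO_Y(\pm K)$ are $m$-regular.

\begin{lemma}\label{seed}
Let $b\ge1$ and $e\ge m+\kappa$ be integers with $be+2m+\kappa\le\tau/2$. There are disjoint finite sets $Z_1,\dots,Z_b\subset Y$, and a modification $\F'$ of $\F$ at points over $Z_1\cup\dots\cup Z_b$, such that:
\begin{itemize}
\item[i)] $\F'$ is $\kappa$-very ample, $h^1(\F')=b$ and $h^2(\F')=0$;
\item[ii)] for each $\alpha$, the evaluations on $H^0(\F)$ at the points over $Z_\alpha$ satisfy a linear relation $R_\alpha$ with all coefficients nonzero;
\item[iii)] the space $V_\alpha=H^0(\F')\cap H^0(\F\otimes\I_{Z_\alpha})$ has codimension at least $e\tau/5$ in $H^0(\F')$.
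\end{itemize}
\end{lemma}

\begin{proof}
Choose general maps $F\to\OO_Y(m)$, inducing maps $f_1,\dots,f_b:\F\to\Lambda=P(\tau+m)$. As $r\ge2$, each $f_\alpha$ has finitely many zeros, and any two are independent at a general point. Next choose general curves $G_1,\dots,G_b\in|eH|$. They are smooth and connected, and $G=\sum G_\alpha$ has only nodes. Moreover $f_\alpha$ has no zero on $G_\alpha$, and $f_\alpha$, $f_\beta$ are independent at the points of $G_\alpha\cap G_\beta$. Thus there is an exact sequence
\[
0\to\K\to\F\to\bigoplus_\alpha\Lambda_{|G_\alpha}\to0.
\]

We claim that $\K$ is $(be+2m-\tau)$-regular. Let $\N_\alpha$ be the kernel of $\F_{|G_\alpha}\to\Lambda_{|G_\alpha}$. By the Koszul complex it is a quotient of $\bigwedge^2F\otimes P(\tau-m)_{|G_\alpha}$. Hence $\N_\alpha(2m-\tau)$ is globally generated, and $H^1(\N_\alpha(j))=0$ for $j\ge e+2m-\tau-2$. Now consider
\begin{equation}\label{N}
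0\to\F(-G)\to\K\to\N\to0.
\end{equation}
The sheaf $\N\subset\F_{|G}$ contains $\bigoplus_\alpha\N_\alpha(-(b-1)e)$ with finite colength, the $\alpha$-th summand consisting of local sections that vanish on the other curves. So $H^1(\N(j))=0$ for $j\ge be+2m-\tau-2$. Since $\F(-G)$ is $(be+m-\tau)$-regular, the claim follows. In particular $\K$ is $\kappa$-very ample and has no higher cohomology.

The line bundle $\Lambda_{|G_\alpha}\otimes\omega_{G_\alpha}^{-1}$ is the restriction of $(P-K+mH)+(\tau-e)H$. The first summand is globally generated, so this bundle is very ample of degree at least $(\tau-e)eH^2$. Let $Z_\alpha$ be a reduced divisor in its linear system that avoids the other curves. Let $\F'$ be the modification of $\F$ at the quotients $f_\alpha(z)$, for all $\alpha$ and all $z\in Z_\alpha$. There is an exact sequence
\[
0\to\K\to\F'\to\bigoplus_\alpha\omega_{G_\alpha}\to0.
\]
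Each $\omega_{G_\alpha}$ is a quotient of $\OO_Y(K+eH)$, which is $(-\kappa)$-regular. Now i) follows from Lemma \ref{basic}. As $\Lambda_{|G_\alpha}\simeq\omega_{G_\alpha}(Z_\alpha)$, the residue theorem on $G_\alpha$ gives ii).

For iii), put $j=\lfloor\tau/2\rfloor$. Then $\N_\alpha(-(b-1)e-j)$ is globally generated, so it has a section $s_0$ that vanishes at no point of $Z_\alpha$. By \eqref{N} and $H^1(\F(-G))=0$, each product $gs_0$ with $g\in H^0(\OO_{G_\alpha}(j))$ lifts to a section of $\K\subset\F'$. Since $j<\tau-e$, a nonzero $g$ cannot vanish on all of $Z_\alpha$. So the codimension of $V_\alpha$ is at least $h^0(\OO_{G_\alpha}(j))$. Finally $KH\le mH^2$ and $e+m\le j$, and Riemann--Roch gives
\[
h^0(\OO_{G_\alpha}(j))\ge jeH^2-\tfrac12e(eH^2+KH)\ge\tfrac12je\ge\tfrac15e\tau.\qedhere
\]
\end{proof}

\begin{theorem}\label{special}
Let $r\ge2$ and $k\ge0$. There is $\varepsilon>0$, depending only on $Y,H,r,k$, with the following property. Let $A$ be a line bundle and let $t,a,b$ be positive integers such that
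\[
A-tH\text{ is nef},\qquad b\le\varepsilon t,\qquad ab\le\varepsilon t^2.
\]
Then $W^{a,b}$ has a generically smooth irreducible component of codimension $ab$ in $M(A,a-b)$, whose general point $\E$ satisfies:
\begin{itemize}
\item[i)] $\E$ is $k$-very ample if and only if $a\ge(k+1)(r+2)$;
\item[ii)] if $(k+1)r\le a<(k+1)(r+2)$, the locus of those $\xi\in Y^{[k+1]}$ that $\E$ does not separate is nonempty, of pure dimension $(k+1)(r+2)-1-a$.
\end{itemize}
\end{theorem}

\begin{proof}
Note that $t\ge1/\varepsilon$. So for small $\varepsilon$ the integer $\tau$ of \eqref{twist} is large, and $t\le2r\tau$. Put $e=m+\kappa+\lceil5a/\tau\rceil$. Then
\[
be\le b(m+\kappa+1)+5ab/\tau\le\varepsilon\tau\bigl(2r(m+\kappa+1)+20r^2\bigr).
\]
For small $\varepsilon$, Lemma \ref{seed} therefore applies and gives a sheaf $\F'$ for which each $V_\alpha$ has codimension at least $a$.

Let $\E_0$ be the modification of $\F'$ at $h^0(\F')-a$ general points. It is stable, with $h^0=a$, $h^1=b$ and $h^2=0$. By Corollary \ref{kappa} it satisfies \eqref{boundE}. The number of general points is at least $\dim V_\alpha$, so
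\begin{equation}\label{kill}
H^0(\E_0)\cap V_\alpha=0\qquad\text{for all }\alpha.
\end{equation}
We must deform $\E_0$ to a vector bundle without losing sections.

By Lemma \ref{smooth}, the base $D$ of the universal deformation of $\E_0$ with fixed determinant is smooth. It is a Euclidean neighbourhood of $\E_0$ in the moduli space of stable sheaves. The cohomology of the family is computed by a $b\times a$ matrix $u$ that vanishes at the origin. We claim that its differential
\[
du:\Ext^1(\E_0,\E_0)_0\to\Hom(H^0(\E_0),H^1(\E_0))
\]
is already surjective on the kernel of $\mathrm{loc}$.

View $\E_0$ as a modification of the bundle $\F$, and vary the quotients while keeping their supports in $Y$ fixed. These deformations are locally trivial on $Y$, so their classes lie in $\ker(\mathrm{loc})$. As $\F$ has no higher cohomology, their cohomology is computed by the evaluation map from $H^0(\F)$ to the sum of the quotients. In particular $H^1(\E_0)^*$ is the space of relations among the evaluations. It has basis $R_1,\dots,R_b$, since these relations have disjoint supports.

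Suppose that $\sum s_\alpha\otimes R_\alpha\in H^0(\E_0)\otimes H^1(\E_0)^*$ annihilates the image under $du$ of all these deformations. For $z\in Z_\alpha$, perturb the quotient $f_\alpha(z)$ by an arbitrary linear form $\eta$ on the fibre of $\F$ at $z$. The resulting equation is $R_{\alpha,z}\,\eta(s_\alpha(z))=0$, where $R_{\alpha,z}\ne0$ is the coefficient of $R_\alpha$ at $z$. Hence $s_\alpha\in V_\alpha$, and $s_\alpha=0$ by \eqref{kill}. This proves the claim.

It follows that $W=\{u=0\}\subset D$ is smooth of codimension $ab$ near the origin. The claim and the surjectivity of $\mathrm{loc}$ also show that $\mathrm{loc}$ remains surjective on $\ker(du)$, the tangent space of $W$. So $W$ contains a smooth arc whose tangent vector maps to the class $\theta$ of Lemma \ref{smooth}. The points of this arc near the origin, other than the origin itself, are stable vector bundles. Since $h^0$ is constant on $W$, they satisfy \eqref{boundE} by Lemma \ref{basic} d).

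Take the component of $W^{a,b}$ through one of these bundles. Its general point satisfies \eqref{boundE} as well. If $a<\ell(r+2)$, then $|a-b|\le t$ and Lemma \ref{segre} applies. Now i) and ii) follow as in Theorem \ref{general}.
\end{proof}

\begin{remark}
For $A=tH$ and small $\varepsilon$, the moduli spaces in Theorem \ref{special} have dimension comparable to $t^2$. The codimension $ab$ is thus allowed to be a fixed fraction of the dimension. No claim is made about other components of $W^{a,b}$.
\end{remark}

\section{A criterion for ruled surfaces of any genus}

Over a ruled surface, condition $(*)$ of Theorem \ref{crit} can be checked by hand, even when the degree on the fibres is small. Let $\rho:Y=\PP(\V)\to C$, where $\V$ has rank two over a smooth curve $C$ of genus $g$. Let $C_0$ be the tautological class and $f$ the class of a fibre. Let $\mu^-$ be the minimal slope of a quotient bundle of $\V$. The minimal slope of $S^j\V$ is $j\mu^-$, and a bundle on $C$ of minimal slope greater than $2g-2$ has $H^1=0$, see \cite{bu}.

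\begin{theorem}\label{ruled}
Let $r\ge2$ and let $\alpha,\beta,h$ be integers. Assume:
\begin{itemize}
\item[1)] $\alpha\ge r+1$;
\item[2)] $\beta+\alpha\mu^-\ge r(2g+6)$;
\item[3)] $2r+4\le h\le(\lfloor\alpha/r\rfloor+1)\bigl(\beta+\alpha\mu^--r(g-1)\bigr)$.
\end{itemize}
Then there is a very ample bundle $\E$ of rank $r$ over $Y$ with $c_1(\E)\equiv\alpha C_0+\beta f$, $h^0(\E)=h$ and $h^1(\E)=h^2(\E)=0$.
\end{theorem}

\begin{proof}
Write $\alpha=\sum_{i=1}^r\alpha_i$, with the $\alpha_i$ differing by at most one. By 1) they are all positive, and one of them is at least $2$. By 2) we can write $\beta=\sum\beta_i$ with $\beta_i+\alpha_i\mu^->2g+5$. Choose line bundles $L_i\equiv\alpha_iC_0+\beta_if$ and let $\F=\bigoplus L_i$. Then
\begin{equation}\label{seven}
H^1(L_i-\rho^*\delta)=0\quad\text{for every divisor $\delta$ on $C$ of degree at most }7.
\end{equation}
In particular $\F$ has no higher cohomology. By Riemann--Roch on $C$ and by 3),
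\[
h^0(\F)\ge\sum_i(\alpha_i+1)(\beta_i+\alpha_i\mu^-+1-g)\ge h.
\]

We check $(*)$ for $\ell=2$. Let $\G$ be the modification of $\F$ at $N\le2r+5$ general points. We first establish two facts.

\textbf{a)} \emph{$H^1(\G(-\rho^*\delta))=0$ for every effective $\delta$ of degree two.} These divisors form a projective family, so the condition is open and it suffices to verify it for one modification. Since $N\le5r$, we may take $\bigoplus L_i\otimes\I_{Z_i}$, where each $Z_i$ has at most five points and all points lie on distinct fibres. The $i$-th summand is an extension of a sum of sheaves $\OO_f(\alpha_i-1)$ by $L_i-\rho^*\rho(Z_i)$. So \eqref{seven} gives the vanishing.

\textbf{b)} \emph{For every fibre $f$, the sheaf $\G\otimes\OO_f$ is $1$-very ample and has $H^1=0$.} This is clear unless $f$ contains a modified point, and then it contains only one. In that case $\G\otimes\OO_f$ is an extension of $\G'=\ker(\F_{|f}\to\CC)$ by a sheaf of length one. Some $\alpha_i$ is at least $2$ and the quotient is general, so $H^0(\F_{|f}\otimes\OO_f(-2))\to\CC$ is surjective. Thus $H^1(\G'\otimes\OO_f(-2))=0$, that is, $\G'$ is a sum of line bundles of positive degree. Lemma \ref{basic} a) gives b).

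Now let $\xi\in Y^{[2]}$, and choose $\delta$ effective of degree two with $\xi\subset\rho^*\delta$. By b), $\rho_*\G$ commutes with base change, and $\rho_*\G\to\rho_*(\G\otimes\OO_\xi)$ is surjective by Nakayama's Lemma. This map factors through $\rho_*\G\otimes\OO_\delta$, onto which $H^0(\G)$ surjects by a). Hence $\G$ separates $\xi$, and $(*)$ holds.

By Theorem \ref{crit}, the modification $\E_0$ of $\F$ at $h^0(\F)-h$ general points is $1$-very ample. It has $h$ independent sections and no higher cohomology. Moreover $H^2(\mathcal{E}nd\,\F)=0$, because $K+L_j-L_i$ has negative degree on $f$. By Lemma \ref{smooth}, $\E_0$ deforms to a vector bundle, and this bundle is very ample by Lemma \ref{basic} d).
\end{proof}

\textbf{Example:} let $g=1$ and let $\V$ be indecomposable of degree one, so that $\mu^-=1/2$. Take $r=2$ and $c_1\equiv3C_0+15f$. Then $c_1^2=99$ and $c_1K=-33$, so $c_2=66-h$. For each $h$ with $8\le h\le33$ we get a linearly normal threefold scroll over $Y$ of degree $33+h$ in $\PP^{h-1}$. The first one has degree $41$ in $\PP^7$.

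\section{Existence and non existence of scrolls of given degree}

The scroll defined by a very ample bundle has degree $c_1^2-c_2$, and its sectional genus depends only on $c_1$. The existence problem for scrolls over $Y$ thus asks which values of $c_2$ between $0$ and $c_1^2$ occur. For globally generated bundles of rank two over $\PP^2$ the answer is due to Ellia \cite{el}. The bundles of Theorem \ref{general} cover only part of this interval, but their quotients and extensions fill almost all of it. In this section $H$ is any ample divisor and $h=H^2$.

\begin{theorem}\label{geography}
Let $r\ge2$ and $k\ge0$. There is a constant $C$, depending only on $Y,H,r,k$, with the following property. For all positive integers $t$ and $c$ with
\[
Ct^{3/2}\le c\le t^2h-Ct^{3/2}
\]
there is a $k$-very ample bundle $\E$ of rank $r$ with $\det\E=tH$ and $c_2(\E)=c$.
\end{theorem}

\begin{proof}
We may assume that $t$ is large, since for bounded $t$ the range is empty once $C$ is large. Let $r'$ be $r-1$ or $r+1$. There is a constant $C_1$ with the following property. For every integer $j\ge C_1$ and every $u\in\frac12j^2h+\ZZ$ in the interval
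\[
I_j=\Bigl[\,C_1j,\ \frac{j^2h}{2r'}-C_1\Bigr]
\]
there is a $k$-very ample admissible sheaf $\G$ of rank $r'$ with $\det\G=jH$ and $\ch_2(\G)=u$, which is locally free if $r'\ge2$. Indeed, these invariants give
\[
\Delta=j^2h-2r'u\ge2r'C_1,\qquad\chi=u-\tfrac12jHK+r'\chi(\OO_Y),
\]
and both are as large as needed. So Theorem \ref{general} applies if $r'\ge2$, and Corollary \ref{kappa} applies to $\OO_Y(jH)$ if $r'=1$. Enlarge $C_1$ so that, for $i\ge C_1$, the line bundle $iH$ is $k$-very ample, $H^1(iH)=0$ and $H^0(K-iH)=0$.

Put $\phi(j)=(tj-\frac12j^2)h$. For $0\le j<t$ we have $0\le\phi(j+1)-\phi(j)\le th$, while the length of $I_j$ grows like $j^2$. So there is a constant $C_2$ such that, for $C_2\sqrt t\le j<t$, the interval $\phi(j)+I_j$ meets $\phi(j+1)+I_{j+1}$, and $\phi(j)-I_j$ meets $\phi(j+1)-I_{j+1}$. For the smallest such $j$ these intervals have endpoints $O(t^{3/2})$.

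\textbf{Quotients.} Take $r'=r+1$ and $j\le t-C_1$. The bundle $\G((t-j)H)$ is globally generated of rank at least three, so a general section has no zeros. The quotient $\E=\G/\OO_Y((j-t)H)$ is a $k$-very ample bundle of rank $r$ and determinant $tH$, and
\[
t^2h-c_2(\E)=\phi(j)+u.
\]
As $j$ and $u$ vary, we obtain every integer $c$ with
\begin{equation}\label{upper}
\frac{r}{2r+2}\,t^2h+O(t)\le c\le t^2h-O(t^{3/2}).
\end{equation}

\textbf{Extensions.} Take $r'=r-1$ and $j\le t-C_1$, and consider extensions
\[
0\to\OO_Y((t-j)H)\to\E\to\G\to0.
\]
Any such $\E$ is $k$-very ample by Lemma \ref{basic} a). It has determinant $tH$ and $c_2(\E)=\phi(j)-u$. If $r\ge3$, the split extension is locally free. This gives every integer $c$ with $O(t^{3/2})\le c\le\frac12t^2h-O(t)$.

If $r=2$, then $\G=\I_Z(jH)$ with $Z$ reduced. For $j\le t/2-C_1$ the linear system $|K+(2j-t)H|$ is empty. The Cayley--Bacharach condition is then vacuous, and a locally free extension exists by \cite[Theorem 5.1.1]{hl}. This gives every integer $c$ with $O(t^{3/2})\le c\le\frac38t^2h-O(t)$.

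In both cases the range overlaps \eqref{upper} for large $t$, since $\frac r{2r+2}<\frac12$ in general and $\frac13<\frac38$ for $r=2$.
\end{proof}

The exponent $3/2$ is optimal at both ends. The gaps below are the analogues of the first series of gaps found over $\PP^2$ in \cite{el}.

\begin{proposition}\label{gaps}
Assume that $H$ generates $\mathrm{Num}(Y)$. Let $j\ge1$ and $t\ge(j+1)^2+2$. If $\E$ is a globally generated bundle of rank $r\ge2$ with $c_1(\E)\equiv tH$, then neither $c_2(\E)$ nor $t^2h-c_2(\E)$ equals $jth+1$.
\end{proposition}

\begin{proof}
Dividing by $r-2$ general sections we may assume $r=2$. Four general sections then generate $\E$. The dual of the kernel of $\OO_Y^4\to\E$ is globally generated of rank two, with the same $c_1$ and with second Chern class $t^2h-c_2(\E)$. So it suffices to exclude $c_2(\E)=jth+1$.

In that case $c_1^2-4c_2=th(t-4j)-4>0$. By Bogomolov's theorem $\E$ is unstable, so there is an exact sequence
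\[
0\to L\to\E\to M\otimes\I_Z\to0
\]
with $Z$ finite, $M\equiv iH$ and $i<t/2$. As $M\otimes\I_Z$ is globally generated, $i\ge0$ and $Z$ has length at most $i^2h$. Hence $i(t-i)h\le c_2\le ith$. If $i\le j$, then $c_2\le jth$. If $j+1\le i<t/2$, then
\[
c_2\ge(j+1)(t-j-1)h=jth+\bigl(t-(j+1)^2\bigr)h\ge jth+2.
\]
Both alternatives contradict $c_2=jth+1$.
\end{proof}

Taking $j$ close to $\sqrt t$ gives excluded values at distance about $ht^{3/2}$ from each end of the interval $[0,c_1^2]$.

\end{document}
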